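\documentclass[12pt,reqno]{article}
\usepackage[a4paper,width=170mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Irr}{Irr}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
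\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Ground States as Commutants:\\
A Short Proof that Fusion Spin Chains are Boundary Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Zhao constructed frustration-free, reflection positive $2d$ spin systems whose boundary algebras are fusion spin chains. We give a short, self-contained proof of their theorem, for the same Hamiltonians. Read as operators from one half of the system to the other, the ground states form a commutant multiplied by an explicit positive operator. One partial trace then yields the boundary algebra. The generating object need not be self-dual.
\end{abstract}

\tableofcontents

\section{Introduction}

Topological holography describes a two-dimensional topological order by a net of operator algebras on a line. For commuting projector models, such as those of Kitaev \cite{Kit03} and Levin--Wen \cite{LW05}, this net can be extracted using the axioms of local topological order \cite{JNPW25}. For reflection positive, frustration-free models, whose terms need not commute, it is obtained by Osterwalder--Schrader (OS) reconstruction \cite{LZ25}.

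An object $X$ of a unitary fusion category $\cC$ defines such a net, the fusion spin chain $\cA(\cC,X)$, whose local algebras are $\End(X^{\otimes l})$ \cite{Jon24}. A realization of this net as a boundary algebra, for any strong tensor generator $X$, was outlined in \cite[Example 2.5]{JNP25}. Liu and Zhao \cite{LZ26} supplied explicit interactions and proved the following theorem for self-dual $X$.

\begin{mainthm}[Theorem \ref{thm:generator}]
Every strong tensor generator $X$ of a unitary fusion category $\cC$ gives rise to a $2d$ quantum spin system whose interaction has finite range, is frustration-free and reflection positive, and whose OS boundary algebra is bounded spread isomorphic to $\cA(\cC,X)$.
\end{mainthm}

Their proof first solves the model. It constructs sewing operators between rows, normalizes them by central elements, computes the ground state projections, and builds isometries into morphism spaces by induction on the number of rows. The results of \cite{LZ25} then connect this solution to OS reconstruction.

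In this paper we prove the theorem, for the same models, without those steps. View a vector of a reflection symmetric region as an operator $T$ on its upper half. The terms crossing the reflection line require $T$ to commute, up to known scalars, with the generators of an algebra $M$. A substitution $T=\Xi Y$ removes the scalars, so the ground state space is $\Xi M'$, and a partial trace returns $M$. The other rows matter only through one fact: $\End(X^{\otimes l})$ acts faithfully on their ground states. A single vector shows this, and also proves frustration-freeness. We use no result of \cite{LZ25,LZ26}. The price is that we do not describe all ground states of a half region, which the theorem does not require.

Several ingredients are borrowed. The model, the expansion proving reflection positivity, and the use of the sector with trivial end labels come from \cite{LZ26}. The identification of vectors with operators is used in \cite{LZ25}, where Perron--Frobenius theory shows that the ground states of a reflection positive Hamiltonian arise from one positive operator by applying symmetries. Our $\Xi$ is an explicit substitute for that operator. Sums of squared commutators and their kernels are familiar from quantum Markov semigroups \cite{Fri78,CM17}, and appear as parent Hamiltonians in \cite[Section 5.3]{LPP23}. Lemma \ref{lem:glue} is a standard fact about skein modules \cite[Lemma 2.4]{GHK24}, and Lemma \ref{lem:generation} is the known local generation of fusion spin chains \cite{Jon24,LZ26}. We include proofs of both. The questions of \cite{LZ26} on the spectral gap and on local indistinguishability are not addressed here.

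Section \ref{sec:trailer} previews the argument on two rows. Section \ref{sec:model} defines the model, and Section \ref{sec:ground} proves frustration-freeness. Section \ref{sec:boundary} proves reflection positivity and computes the boundary algebra. Section \ref{sec:examples} treats examples, ending with strong tensor generators.

\section{Trailer: Two Fibonacci Rows}\label{sec:trailer}

In the Fibonacci model, the admissible configurations of a row span a Hilbert space $\cK$ on which Temperley--Lieb generators $e_i=e_i^*$ act. Let $M$ be the unital algebra they generate. The row and its mirror image together have the state space $\overline{\cK}\otimes\cK=\cB(\cK)$, and the energy of a vector $T$ is
\[
 \sum_i\|e_iT-Te_i\|_2^2 .
\]
The ground state space is therefore the commutant $M'$. It contains the identity, so there is no frustration. An operator on the upper row preserves this space exactly when it lies in $M'$, as one sees by applying it to $T=1$. The boundary algebra is the commutant of these symmetries, which is $M''=M$.

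The general case has two more features: there are many rows, and the commutators carry weights. They are handled in Propositions \ref{prop:half} and \ref{prop:commutant}, respectively.

\section{The Non-isotropic Model}\label{sec:model}

\subsection{Preliminaries}

Let $\cC$ be a unitary fusion category, taken strict, with unit $\one$, spherical trace $\tr$ and quantum dimensions $d_a$. The letters $a,b,c$ range over a set $\Irr(\cC)\ni\one$ of representatives of the simple objects. We write $UV$ for $U\otimes V$ and read diagrams downwards. The \emph{trace inner product} on a morphism space is $\tr(\eta^*\xi)$.

\begin{lemma}\label{lem:glue}
For any objects $U,V,U',V'$, the map
\[
 \bigoplus_c\Hom(Uc,V)\otimes\Hom(U',cV')\to\Hom(UU',VV'),\qquad
 \xi\otimes\xi'\mapsto(\xi\otimes1_{V'})(1_U\otimes\xi'),
\]
is unitary, if all morphism spaces carry the trace inner product and the inner product on the summand $c$ is divided by $d_c$.
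\end{lemma}

\begin{proof}
Bending the legs $U$ and $V'$ by Frobenius reciprocity preserves trace inner products and turns the map into composition. So we may assume $U=V'=\one$. The map is then onto by semisimplicity. By Schur's lemma, different summands have orthogonal images, and $\eta^*\xi=d_c^{-1}\tr(\eta^*\xi)1_c$ for $\xi,\eta\in\Hom(c,V)$. Hence
$\tr((\eta\eta')^*\xi\xi')=d_c^{-1}\tr(\eta^*\xi)\tr(\eta'^*\xi')$.
\end{proof}

\subsection{Local interaction}

Fix a nonzero object $\rho$ and put $A_l=\End(\rho^l)$. Take the honeycomb lattice with one family of edges vertical, and label those edges by $\rho$. The slanted edges form horizontal zigzags, called \emph{rows}. The vertical edges between two adjacent rows form a \emph{layer}. A vertex carries the Hilbert space
\[
 \bigoplus_{a,b}\Hom(ab,\rho)\qquad\text{or}\qquad\bigoplus_{a,b}\Hom(\rho,ab),
\]
according as its vertical edge lies below or above it. Here $a,b$ label its left and right slanted edges, and the inner product on the summand $(a,b)$ is
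\begin{equation}\label{eq:inner}
 \langle\eta,\xi\rangle=(d_ad_b)^{-1/2}\tr(\eta^*\xi).
\end{equation}
For a slanted edge $e$, let $Q_e$ project onto the states in which both endpoints give $e$ the same label.

A \emph{segment} $s$ is a finite string of consecutive vertices in a row. Its \emph{legs} are the edges leaving it: the vertical ones, and two slanted ones with labels $a,b$. Let $\cK_s$ be the subspace of its Hilbert space on which $Q_e=1$ for all edges $e$ inside $s$. Composing the vertex morphisms along these edges gives a unitary
\begin{equation}\label{eq:row}
 \cK_s\cong\bigoplus_{a,b}\Hom(\text{upper legs},\text{lower legs}),
\end{equation}
where the legs are tensored from left to right and the inner product is again \eqref{eq:inner}. This follows by induction on the length of $s$. Indeed, joining two segments along an edge labeled $c$ is the map of Lemma \ref{lem:glue}, or the version obtained by taking adjoints of all morphisms, and the weights agree:
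$(d_ad_c)^{-1/2}(d_cd_b)^{-1/2}d_c=(d_ad_b)^{-1/2}$.

Suppose $s$ has $n$ lower and $n'$ upper vertical legs. For $f\in A_n$, let $\cL_s(f)$ compose a morphism in \eqref{eq:row} with $f$ on the lower vertical legs. For $f\in A_{n'}$, let $\cR_s(f)$ do the same on the upper ones. Both operators are zero on $\cK_s^\perp$. Then $\cL_s$ is a $*$-homomorphism, $\cR_s$ is a $*$-antihomomorphism, their images commute, and they preserve the end labels $a,b$. If $s\subseteq s'$, then
\begin{equation}\label{eq:local}
 \cL_s(f)=\cL_{s'}(1\otimes f\otimes1),\qquad
 \cR_s(f)=\cR_{s'}(1\otimes f\otimes1)\qquad\text{on }\cK_{s'},
\end{equation}
because both sides attach $f$ to the same legs of the same diagram.

Let $q_c\in\End(\rho)$ be the projection onto the $c$-isotypic part, and set
\[
 w=\sum_c\sqrt{d_c}\,q_c,\qquad w_l=w^{\otimes l},\qquad
 q_{\mathbf a}=q_{a_1}\otimes\dots\otimes q_{a_k}\quad\text{for }\mathbf a=(a_1,\dots,a_k).
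\]

\begin{definition}[\cite{LZ26}]\label{def:gen}
Let $k\ge2$ and let $\cG\subset A_k$ be linearly independent. Write $\cG_l\subset A_l$ for the set of all translates $1\otimes f\otimes1$ with $f\in\cG$, which is empty for $l<k$. We call $\cG$ a \emph{generating set of weight $k$} if
\begin{enumerate}
 \item[(G1)] $\cG$ is closed under adjoints;
 \item[(G2)] each $f\in\cG$ satisfies $f=q_{\mathbf b}fq_{\mathbf a}$ for some $\mathbf a,\mathbf b$;
 \item[(G3)] $\cG_l$ generates $A_l$ as a unital algebra for every $l\ge k$.
\end{enumerate}
\end{definition}

Fix such a set. For $f$ as in (G2), and for each translate $g$ of $f$, put $t_g=t_f=\prod_i(d_{b_i}/d_{a_i})^{1/4}$. Then $t_{g^*}=t_g^{-1}$ and
\begin{equation}\label{eq:weight}
 t_g\,g\,w_l=t_g^{-1}\,w_l\,g,\qquad g\in\cG_l .
\end{equation}

Let $S$ be a set of $k$ consecutive edges in a layer. Let $S^+$ and $S^-$ be the shortest segments containing their upper and their lower endpoints. Define
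\begin{equation}\label{eq:F}
 B_S(f)=t_f\cL_{S^+}(f)-t_f^{-1}\cR_{S^-}(f),\qquad
 F_S=\sum_{f\in\cG}B_S(f)^*B_S(f).
\end{equation}
The interaction consists of the positive terms $1-Q_e$ and $F_S$. It is translation invariant and has finite range. For a finite set of vertices $\Lambda$, the Hamiltonian $H_\Lambda$ is the sum of the terms supported in $\Lambda$.

\begin{remark}\label{rem:same}
This is the model of \cite{LZ26} in different coordinates. There the vertex inner products contain an extra factor $\mathrm D_\rho=w^{-1}$ on the vertical leg. With $\mathrm L,\mathrm R$ denoting composition on the lower and upper legs in those coordinates, the plaquette term is
\[
 \sum_{f\in\cG}\bigl|\mathrm R_{S^-}(w_k^{-1}fw_k)-\mathrm L_{S^+}(w_kfw_k^{-1})\bigr|^2 .
\]
Attaching $w^{-1/2}$ to the vertical leg of a vertex is a unitary from their vertex space to ours. The product of these unitaries commutes with each $Q_e$ and with the reflection $\xi\mapsto\xi^*$ used below. It carries $\mathrm L(f)$ to $\cL(w_k^{-1/2}fw_k^{1/2})$ and $\mathrm R(f)$ to $\cR(w_k^{1/2}fw_k^{-1/2})$. Since $w_k^{1/2}fw_k^{-1/2}=t_ff$, it carries their plaquette term to $F_S$.
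\end{remark}

\section{Finding Local Ground States}\label{sec:ground}

Let $I$ be an interval of $l$ edges in a layer, and let $h\ge1$. Let $s_1$ be the segment of $2l$ vertices whose leftmost vertex is the upper endpoint of the first edge of $I$. Its lower vertical legs are the edges of $I$, and its upper vertical legs form an interval of length $l$ in the next layer. Repeating the construction gives segments $s_1,\dots,s_h$, whose union is the \emph{parallelogram} $\Delta_I$ (Fig.~\ref{fig}). Let $P_I$ be the projection onto $\ker H_{\Delta_I}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,line width=0.7pt]
 \foreach \x/\y in {0/0,1/1.5}{
  \begin{scope}[shift={(\x,\y)}]
   \draw (-0.6,0.3)--(0,0)--(1,0.5)--(2,0)--(3,0.5)--(4,0)--(5,0.5)--(5.6,0.2);
   \foreach \i in {0,2,4}{
    \draw[orange] (\i,0)--(\i,-0.5) (\i+1,0.5)--(\i+1,1);
    \fill (\i,0) circle (2pt) (\i+1,0.5) circle (2pt);}
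  \end{scope}}
 \draw[dashed] (-1,-0.5)--(7,-0.5);
 \node at (6.2,0.2) {$s_1$};
 \node at (7.2,1.7) {$s_2$};
\end{tikzpicture}
\caption{A parallelogram with $l=3$ and $h=2$. The dashed line bisects the edges of $I$.}
\label{fig}
\end{figure}

\begin{proposition}\label{prop:half}
The projection $P_I$ is nonzero, and $\pi_I(f)=\cL_{s_1}(f)P_I$ is an injective $*$-homomorphism on $A_l$ with $\pi_I(1)=P_I$.
\end{proposition}

\begin{proof}
All terms are positive. By \eqref{eq:local}, $\ker H_{\Delta_I}$ therefore consists of the vectors in $\cK_{s_1}\otimes\dots\otimes\cK_{s_h}$ annihilated by the operators
\[
 B_{j,g}=t_g\cL_{s_{j+1}}(g)-t_g^{-1}\cR_{s_j}(g),\qquad 1\le j<h,\quad g\in\cG_l .
\]
These commute with the $*$-algebra $\cL_{s_1}(A_l)$, so $P_I$ does too. Hence $\pi_I$ is a $*$-homomorphism with $\pi_I(1)=P_I$.

In $\cK_{s_j}=\bigoplus_{a,b}\Hom(a\rho^l,\rho^lb)$, the summand $a=b=\one$ is $A_l$ with the trace inner product. On it $\cL$ and $\cR$ are left and right multiplication. On the product of these summands, consider
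\[
 m:A_l^{\otimes h}\to A_l,\qquad m(x_1\otimes\dots\otimes x_h)=x_1w_lx_2w_l\cdots w_lx_h .
\]
It is onto, so its adjoint $m^*$ is injective. Precomposing $m$ with $B_{j,g}^*$ replaces the $j$-th factor $w_l$ by $t_gw_lg^*-t_g^{-1}g^*w_l$, which vanishes by the adjoint of \eqref{eq:weight}. Thus $B_{j,g}m^*=0$, and $\Omega=m^*(1)$ is a nonzero vector in $\ker H_{\Delta_I}$. Finally, $m$ intertwines $\cL_{s_1}$ with left multiplication. Both are $*$-representations, so $m^*$ intertwines them as well. Hence $\pi_I(f)\Omega=m^*(f)\ne0$ for $f\ne0$.
\end{proof}

\begin{corollary}\label{cor:FF}
The interaction is frustration-free.
\end{corollary}

\begin{proof}
Every finite set $\Lambda$ lies in a parallelogram $\Delta$, and $0\le H_\Lambda\otimes1\le H_\Delta$. So $\ker H_\Lambda\ne0$, and every ground state of $H_\Lambda$ is annihilated by each of its terms.
\end{proof}

\section{Boundary Algebras from Commutants}\label{sec:boundary}

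\subsection{Reflection positivity}

Let $\theta$ be the reflection in a horizontal line bisecting the edges of a layer. At each vertex $v$, the map $\xi\mapsto\xi^*$ is an antiunitary onto the space at $\theta v$. Write $\widehat\theta$ for a tensor product of these maps, and $\Theta(Y)=\widehat\theta Y\widehat\theta^{-1}$. Under \eqref{eq:row}, $\widehat\theta$ is again the adjoint of morphisms. Hence
\begin{equation}\label{eq:reflect}
 \Theta(Q_e)=Q_{\theta e},\qquad
 \Theta(\cL_s(f))=\cR_{\theta s}(f^*),\qquad
 \Theta(\cR_s(f))=\cL_{\theta s}(f^*).
\end{equation}

As in \cite{LZ26}, an interaction is \emph{reflection positive} if two conditions hold. First, $\Theta$ sends each term above the line to the term on the mirror image of its support. Second, each term meeting both sides has symmetric support and the form
\[
 K+\Theta(K)-\sum_j\Theta(O_j)\otimes O_j .
\]
Here $K=K^*$ and the $O_j$ act on the upper half of the support, and the $O_j$ form a linearly independent family closed under adjoints. This is the classical criterion \cite{FILS78} for $\Tr(e^{-\tau H_\Lambda}\,\Theta(Y)\otimes Y)\ge0$, where $\tau\ge0$, $\Lambda=\theta\Lambda$, and $Y$ acts on the upper half.

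\begin{proposition}\label{prop:RP}
The interaction is reflection positive for every such line.
\end{proposition}

\begin{proof}
For $S$ above the line, \eqref{eq:reflect} gives $\Theta(B_S(f))=-B_{\theta S}(f^*)$, so $\Theta(F_S)=F_{\theta S}$ by (G1). The only terms meeting both sides are the $F_S$ with $S$ on the line. For these $S^-=\theta S^+$, and with $O_f=\cL_{S^+}(f)$ we have
\begin{equation}\label{eq:cross}
 B_S(f)=t_fO_f-t_f^{-1}\Theta(O_f^*).
\end{equation}
Expanding \eqref{eq:F}, and reindexing two of the four sums by $f\mapsto f^*$, we obtain
\[
 F_S=K+\Theta(K)-2\sum_{f\in\cG}\Theta(O_f)\otimes O_f,\qquad
 K=\sum_{f\in\cG}t_f^2\,O_f^*O_f .
\]
We have $O_f^*=O_{f^*}$. The $O_f$ are linearly independent because $O_fP_S=\pi_S(f)$ by \eqref{eq:local}, and $\pi_S$ is injective.
\end{proof}

\subsection{Identifying the fusion spin chain}

We first recall the definitions from \cite{LZ25,LZ26}. Fix $h$, and identify the layer on the reflection line with $\mathbb Z$. For an interval $I$, put $\Lambda_I=\theta\Delta_I\cup\Delta_I$. Write its Hilbert space as $\cH_-\otimes\cH_+$, and let $\Pi$ be the ground state projection of $H_{\Lambda_I}$.

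The \emph{entanglement support} $\widehat\Pi_I$ is the range projection of $\Tr_{\cH_-}\Pi$. The \emph{interaction algebra} is the $C^*$-algebra generated by the operators $\Tr_{\cH_-}(\Pi(\Theta(Y)\otimes1))$ with $Y\in\cB(\cH_+)$. Multiplying it by $\widehat\Pi_I$ gives the \emph{boundary algebra} $\cA_I$. For $I\subseteq J$, the connecting map $\cA_I\to\cA_J$ is $x\mapsto(x\otimes1)\widehat\Pi_J$.

\emph{OS reconstruction} divides $\cB(\cH_+)$ by the null space of the form
\[
 \langle Y,Z\rangle_0=\Tr(\Pi(\Theta(Y)\otimes Z))/\Tr\Pi .
\]
Its output is the $C^*$-algebra on the quotient generated by the left multiplications that preserve the null space. We will check directly that this is a copy of $\cA_I$.

Identify $\cH_-\otimes\cH_+$ with $\cB(\cH_+)$, equipped with the Hilbert--Schmidt inner product, by $\widehat\theta\eta\otimes\xi\mapsto|\xi\rangle\langle\eta|$. Then
\begin{equation}\label{eq:HS}
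 (\Theta(Y)\otimes Z)\,T=ZTY^* .
\end{equation}
Put $l=|I|$ and $P=P_I$, and define
\[
 (M,\Xi)=\begin{cases}(\pi_I(A_l),\ \pi_I(w_l)),&l\ge k,\\ (\mathbb CP,\ P),&l<k.\end{cases}
\]
In both cases $M$ is generated by its unit $P$ and $\pi_I(\cG_l)$, and $\Xi$ is a positive invertible element of $M$. Let $M'$ be the commutant of $M$ in $P\cB(\cH_+)P$.

\begin{proposition}\label{prop:commutant}
The ground state space of $H_{\Lambda_I}$ is $\Xi M'$.
\end{proposition}

\begin{proof}
The terms that do not cross the line sum to $H_{\Delta_I}+\Theta(H_{\Delta_I})$. By \eqref{eq:HS}, they all annihilate $T$ exactly when $T=PTP$. For such $T$, by \eqref{eq:cross} and \eqref{eq:local}, the crossing terms annihilate $T$ exactly when
\[
 t_g\,\pi_I(g)\,T=t_g^{-1}\,T\,\pi_I(g),\qquad g\in\cG_l .
\]
Write $T=\Xi Y$ with $Y=PYP$. By \eqref{eq:weight} the left side is $t_g^{-1}\Xi\,\pi_I(g)Y$. The condition therefore says that $Y$ commutes with $\pi_I(\cG_l)$, that is, $Y\in M'$.
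\end{proof}

\begin{proposition}\label{prop:algebra}
We have $\widehat\Pi_I=P$ and $\cA_I=M$. The algebra produced by OS reconstruction is $*$-isomorphic to $M$.
\end{proposition}

\begin{proof}
As for any finite-dimensional $C^*$-algebra, we can write $P\cH_+=\bigoplus_j\cV_j\otimes\cW_j$ with
\[
 M=\bigoplus_j\cB(\cV_j)\otimes1,\qquad M'=\bigoplus_j1\otimes\cB(\cW_j),\qquad \Xi=\bigoplus_j\Xi_j\otimes1 .
\]
Put $n_j=\Tr\Xi_j^2$. For $Y\in\cB(\cH_+)$, let $Y_j\in\cB(\cV_j)$ be obtained by compressing $Y$ to the $j$-th summand and tracing out $\cW_j$. Every tuple $(Y_j)_j$ occurs in this way.

The operators $n_j^{-1/2}\Xi_j\otimes e$, where $e$ runs over the matrix units of $\cB(\cW_j)$, form an orthonormal basis $\{T_i\}$ of $\Xi M'$. By \eqref{eq:HS}, $\Tr(\Pi(\Theta(Y)\otimes Z))=\sum_i\Tr(T_i^*ZT_iY^*)$ for all $Z$. Hence
\begin{equation}\label{eq:slice}
 \Tr_{\cH_-}\bigl(\Pi(\Theta(Y)\otimes1)\bigr)=\sum_iT_iY^*T_i^*
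 =\bigoplus_jn_j^{-1}\,\Xi_jY_j^*\Xi_j\otimes1 .
\end{equation}
As $Y$ varies, the right side runs through all of $M$. For $Y=1$ it has range projection $P$. This proves the first statement.

For the second, put $\widetilde Z_j=\Xi_j^{1/2}Z_j\Xi_j^{1/2}$. By \eqref{eq:slice},
\[
 \Tr(\Pi)\,\langle Y,Z\rangle_0=\sum_jn_j^{-1}\Tr\bigl(\widetilde Y_j^*\widetilde Z_j\bigr).
\]
So $Z\mapsto(\widetilde Z_j)_j$ identifies the OS Hilbert space with $\bigoplus_j\cB(\cV_j)$, and the null space is the annihilator of $M$ under the trace pairing. Left multiplication by $C$ preserves this annihilator exactly when $MC\subseteq M$, that is, when $PC\in M$. If $PC=\bigoplus_jc_j\otimes1$, then $(CZ)_j=c_jZ_j$, so $C$ multiplies $\widetilde Z_j$ on the left by $\Xi_j^{1/2}c_j\Xi_j^{-1/2}$. The OS algebra is thus $\bigoplus_j\cB(\cV_j)\cong M$, acting on itself by left multiplication.
\end{proof}

The fusion spin chain $\cA(\cC,\rho)$ assigns to $I$ the algebra $A_{|I|}$, with connecting maps $f\mapsto1\otimes f\otimes1$. Let $I^{+r}$ denote $I$ extended by $r$ sites at each end. A \emph{bounded spread isomorphism} of spread $r$ between two nets consists of $*$-homomorphisms, in both directions, from the algebra of each $I$ in one net to the algebra of $I^{+r}$ in the other. They must commute with the connecting maps, and both composites must be the connecting maps for $I\subseteq I^{+2r}$.

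\begin{theorem}\label{thm:boundary}
For any nonzero object $\rho$, any generating set of weight $k$ and any $h\ge1$, the boundary net $\{\cA_I\}$ is bounded spread isomorphic to $\cA(\cC,\rho)$, with any spread $r\ge\lfloor k/2\rfloor$.
\end{theorem}

\begin{proof}
Let $I\subseteq J$. Then $\Delta_I\subseteq\Delta_J$, so $P_J\le P_I\otimes1$. By Proposition \ref{prop:algebra} and \eqref{eq:local},
\[
 (\pi_I(f)\otimes1)\,\widehat\Pi_J=(\pi_I(f)\otimes1)\,P_J=\pi_J(1\otimes f\otimes1),\qquad f\in A_{|I|}.
\]
The injective maps $\pi_I$ therefore identify the boundary net, with its connecting maps, with a subnet of $\cA(\cC,\rho)$. This subnet consists of the whole algebra when $|I|\ge k$, and of the scalars otherwise. Since $|I^{+r}|\ge2r+1\ge k$, we get
$\cA_I\subseteq\cA(\cC,\rho)_I\subseteq\cA_{I^{+r}}$.
These inclusions, the first followed by the connecting map to $I^{+r}$, are the required homomorphisms.
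\end{proof}

\begin{remark}
Taking $Y=1$ in \eqref{eq:slice} shows that the maximally mixed ground state has density $\Xi^2$ on $\cH_+$, up to a central factor of $M$. Its modular group on $\cA_I$ is therefore conjugation by $\Xi^{2it}$, as found in \cite{LZ26}.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{The Fibonacci category}

Let $\rho=\tau$ be the nontrivial simple object of the Fibonacci category. The algebras $\End(\tau^l)$ are the Temperley--Lieb--Jones algebras \cite{Jon83} with loop parameter $(1+\sqrt5)/2$. The cup-cap morphism $e\in\End(\tau^2)$ alone is a generating set of weight $2$, with $t_e=1$. This is the model of Section \ref{sec:trailer}, and Theorem \ref{thm:boundary} shows that its boundary algebras remain Temperley--Lieb--Jones algebras for any number of rows.

\subsection{Strong tensor generators}

An object $X$ is a \emph{strong tensor generator} if $X^N$ contains every simple object for some $N\ge1$. Take $\rho=X$ and $k=N+1$. The algebra $A_k$ has a basis satisfying (G1) and (G2): choose a self-adjoint basis of each block $q_{\mathbf a}A_kq_{\mathbf a}$, and mutually adjoint bases of $q_{\mathbf b}A_kq_{\mathbf a}$ and $q_{\mathbf a}A_kq_{\mathbf b}$ for $\mathbf a\ne\mathbf b$. Condition (G3) comes from a second use of Lemma \ref{lem:glue}.

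\begin{lemma}\label{lem:generation}
For $l\ge N+1$, the translates of $A_{N+1}$ generate $A_l$.
\end{lemma}

\begin{proof}
We induct on $l$, the case $l=N+1$ being trivial. Put $U=X^{l-N}$. By Lemma \ref{lem:glue}, $A_{l+1}$ is spanned by the morphisms $(\xi\otimes1_X)(1_U\otimes\xi')$ with $\xi:Uc\to X^l$ and $\xi':X^{N+1}\to cX$. Choose an isometry $v:c\to X^N$ and insert $v^*v=1_c$ between $\xi$ and $\xi'$. The morphism becomes $(f\otimes1_X)(1_U\otimes f')$, where
\[
 f=\xi(1_U\otimes v^*)\in A_l,\qquad f'=(v\otimes1_X)\xi'\in A_{N+1}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:generator}
Let $X$ be an object of a unitary fusion category $\cC$ such that $X^N$ contains every simple object, where $N\ge1$. Let $\cG$ be any basis of $\End(X^{N+1})$ satisfying \textup{(G1)} and \textup{(G2)}. Then the interaction defined by $X$ and $\cG$ is frustration-free and reflection positive, and its OS boundary algebra is bounded spread isomorphic to $\cA(\cC,X)$.
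\end{theorem}

\begin{proof}
By Lemma \ref{lem:generation}, $\cG$ is a generating set of weight $N+1$. Apply Corollary \ref{cor:FF}, Propositions \ref{prop:RP} and \ref{prop:algebra}, and Theorem \ref{thm:boundary}.
\end{proof}

For self-dual $X$ this is the main theorem of \cite{LZ26}, by Remark \ref{rem:same}. For other objects, \cite{LZ26} indicates a variant with alternating tensor powers of $X$ and $\overline X$. Theorem \ref{thm:generator} needs no such change and gives $\cA(\cC,X)$ itself.

\end{document}
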